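\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sub}{\subseteq}
\newcommand{\Rom}{\RR_{\mathrm{om}}}
\newcommand{\Rexp}{\RR_{\mathrm{om},\exp}}
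\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\newcommand{\conv}{\overline{\operatorname{conv}}}

\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\begin{document}

\title[Flows beyond homogeneous spaces]{Algebraic and o-minimal flows beyond homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed subset of a linear group $G$, both definable in an o-minimal structure over the reals. We attach to $X$ finitely many definable families of cosets which describe the closure of $Xy$ in three situations: at every distal point $y$ of a compact $G$-space, at every point of a compact $G$-space in which one-parameter subgroups have minimal orbit closures, and at almost every point of a probability preserving action. The closure theorems of Peterzil and Starchenko for tori and nilmanifolds are special cases.
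\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\pi\colon\RR^n\to\mathbb T$ be the covering map of a compact torus, and let $X\sub\RR^n$ be a closed set definable in an o-minimal expansion $\Rom$ of the real field. In response to questions of Ullmo and Yafaev, Peterzil and Starchenko \cite{tori} proved that
\begin{equation}\label{eq:torus}
\cl(\pi(X))=\pi(X)\cup\bigcup_{i=1}^m\bigl(\pi(C_i)+\cl(\pi(V_i))\bigr),
\end{equation}
where the linear spaces $V_i$ and the definable sets $C_i$ depend on $X$ alone, $\dim C_i<\dim X$, and $C_i$ is bounded when $V_i$ is maximal. They also proved a complex algebraic version.

The theorem was extended to nilmanifolds by the same authors \cite{nil}, and to non-compact commutative groups by Dinh and Vu \cite{DV} and by Dembner and Spink \cite{DS}. For other homogeneous spaces of finite volume, Bersudsky, Shah and Xing \cite{BSX} used Ratner's theory to prove equidistribution of non-contracting curves definable in polynomially bounded structures.

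All these results concern quotients of Lie groups by discrete subgroups. However, $\pi(X)$ is just the set of translates of one point of $\mathbb T$ by the elements of $X$, so \eqref{eq:torus} makes sense for an arbitrary action. In this article we show that homogeneity is not needed for it to hold.

By a \emph{$G$-space} we mean a Hausdorff space with a jointly continuous action of $G$, and by a \emph{$G$-flow} a compact $G$-space. A point of a flow is \emph{distal} if it is proximal to no other point of its orbit closure, and a flow is distal if all its points are.

\begin{thm}\label{thm:intro}
Let $X\sub\RR^n$ be closed and definable. There are nonzero linear subspaces $V_1,\dots,V_m\sub\RR^n$ and closed definable sets $C_1,\dots,C_m\sub\RR^n$ of dimension smaller than $\dim X$ such that for every distal $\RR^n$-flow $Y$ and every $y\in Y$,
\[\cl(X\cdot y)=X\cdot y\cup\bigcup_{i=1}^m C_i\cdot\cl(V_i\cdot y).\]
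\end{thm}

For the curves $(t,t^2)$ and $(t,\log t)$, $t\geq1$, the construction gives $V_1=\RR^2$. So in a minimal distal $\RR^2$-flow every trajectory of these curves is dense. Minimal distal flows need not be uniquely ergodic \cite{Fur}, and the proof does not pass through equidistribution.

Our main result allows any definable linear group, for example any real linear algebraic group, with no restriction on the behavior of $X$ at infinity. Subnormal subgroups are defined in Section~\ref{sec:groups}. In a unipotent group every connected Lie subgroup is subnormal.

\medskip
\noindent\textbf{Main Theorem (o-minimal case)} [see Section~\ref{sec:proof}].
{\it Let $G\leq\GL(n,\RR)$ be a definable group and $X\sub G$ a closed definable set. There are connected definable subnormal subgroups $H_1,\dots,H_m\leq G$ of positive dimension and closed definable sets $C_1,\dots,C_m\sub G$ such that
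\begin{equation}\label{eq:main}
\cl(Xy)=Xy\cup\bigcup_{i=1}^m C_i\cl(H_iy)
\end{equation}
holds
\begin{enumerate}[(a)]
\item for every point $y$ of every $G$-flow in which all orbit closures of all one-parameter subgroups are minimal;
\item for every distal point $y$ of every $G$-flow;
\item for $\nu$-almost every point $y$ of every separable metrizable $G$-space with an invariant Borel probability measure $\nu$.
\end{enumerate}
The inclusion $\sub$ holds at every point of every $G$-space. Moreover:
\begin{enumerate}[(i)]
\item $\dim C_i<\dim X$ for all $i$;
\item if $H_i$ is maximal among $H_1,\dots,H_m$ then $C_i$ is compact.
\end{enumerate}}

\medskip
\noindent\textbf{Main Theorem (algebraic case)} [see Section~\ref{sec:alg}].
{\it If $G=\CC^n$ and $X$ is an algebraic subvariety, then the $H_i$ can be taken to be complex linear subspaces and the $C_i$ algebraic subvarieties. In this case $\dim_\CC C_i<\dim_\CC X$, and $C_i$ is finite when $H_i$ is maximal.}

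\medskip
Tori and nilmanifolds are distal flows, so case (b) contains both main theorems of \cite{tori} and the main theorem of \cite{nil}. A relative version, Corollary~\ref{cor:rel}, contains the o-minimal theorem of \cite{DS}. Case (a) also covers non-distal flows, such as the product of a distal $\RR^n$-flow with a horocycle flow of a compact surface, on which $\RR^n$ acts through one coordinate. Case (c) applies to $G/\Gamma$ for any lattice $\Gamma$, and to sets $X$ of any dimension, contracting or not. Here ``almost every'' is unavoidable: for a diagonal ray in $\SL(2,\RR)$ we get $H_1=\SL(2,\RR)$, and closed geodesics are exceptional.

It is natural to try to weaken (a), by asking only for recurrence of all points, or by asking for minimality only at the point $y$. In Section~\ref{sec:examples} we show that both statements are false, already for a parabola in $\RR^2$. We do not obtain a necessary and sufficient condition for \eqref{eq:main}. In particular, unipotent actions on $G/\Gamma$ need not satisfy (a) or (b), and we do not recover the theorem of \cite{BSX} at every point.

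\medskip
We keep the plan of \cite{tori,nil}: split $X$ into types, attach a coset to each type, and argue by induction using the $\mu$-stabilizers of \cite{mustab}. Its two steps have to be carried out without a lattice.

In the first step we compute the contribution of one type. The quotient torus is replaced by the space of generic orbit closures of a normal subgroup, a construction which goes back to Veech \cite{Veech} and Glasner \cite{Gl}. A $\mu$-stabilizer need not be normal, and to pass to its normal closure we derive a topological form of the Mautner phenomenon from a theorem of Moore \cite{Moore}.

In the second step we reduce to finitely many subgroups. In \cite{tori,nil} this uses the countability of the set of rational subgroups. We prove instead that only finitely many subgroups occur in the maximal cosets attached to $X$, a statement in which no action appears.

\section{Preliminaries}

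\subsection{Model theoretic preliminaries}

For o-minimality see \cite{omin}. \emph{Definable} means definable in $\Rom$ with parameters. The expansion $\Rexp$ of $\Rom$ by the exponential function is o-minimal \cite{Sp}, and we call its definable sets \emph{exp-definable}. Since $\Rom$ is arbitrary, whatever we prove for it applies to $\Rexp$ too.

As in \cite{tori}, we fix an elementary extension $\FR$ of the real field with predicates for all subsets of all $\RR^k$, which is $\kappa$-saturated for some $\kappa>2^{2^{\omega}}$. We write $Z^\sharp$ for the extension to $\FR$ of a set $Z\sub\RR^k$.

A definable group $G$ is a Lie group with finitely many components, and its definable subgroups are closed \cite{Pillay}. Its quotients by definable normal subgroups, with the quotient topology, are again definable groups. Let $\CO_G$ be the union of the sets $B^\sharp$ with $B\sub G$ compact, and $\mu=\mu_G$ the intersection of the sets $U^\sharp$ with $U$ a neighborhood of $e$. The standard part map $\st\colon\CO_G\to G$ is a homomorphism with kernel $\mu$.

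For $\alpha\in G^\sharp$, we let $\tp(\alpha)$ be the set of definable $Z\sub G$ with $\alpha\in Z^\sharp$. We say that $\alpha$ is \emph{near} a definable set $Z$ if $\alpha\in\mu Z^\sharp$. By saturation this means that $UZ\in\tp(\alpha)$ for all definable neighborhoods $U$ of $e$, so it depends only on $\tp(\alpha)$.

\begin{fact}[{\cite[Proposition 8.1]{limit}}]\label{fact:pair}
Let $\FR_{\mathrm{om}}$ be the reduct of $\FR$ to the language of $\Rom$. A subset of $\RR^k$ that is definable in the pair $(\FR_{\mathrm{om}},\Rom,\st)$ is definable in $\Rom$.
\end{fact}

\begin{fact}\label{fact:stab}
Let $G$ be a definable group and $\alpha\in G^\sharp\setminus\CO_G$. There is a definable subgroup $S\leq G$, isomorphic to $\RR$ as a Lie group, such that $s\alpha$ is near $Z$ for all $s\in S$ and $Z\in\tp(\alpha)$.
\end{fact}

Indeed, types over $\RR$ are definable \cite{MS}, so by \cite[Theorem 1.1]{mustab} the $\mu$-stabilizer of $\tp(\alpha)$ is definable, torsion-free and of positive dimension. By \cite{PSt} it contains a one-dimensional definable subgroup.

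\subsection{Basics on linear groups}\label{sec:groups}

Besides the Levi and Iwasawa decompositions we use the following classical facts (see \cite{OV}).
\begin{enumerate}[(L1)]
\item The connected semisimple Lie subgroups of $\GL(n,\RR)$ are semialgebraic and form finitely many conjugacy classes.
\item If $\fh$ is a Lie algebra of matrices with radical $\fr$, then $[\fh,\fh]\cap\fr=[\fh,\fr]$, and this ideal consists of nilpotent matrices.
\item If $\fr$ is a solvable Lie algebra of matrices with real eigenvalues, then the corresponding connected group is $\exp(\fr)$.
\end{enumerate}

The \emph{normal closure} of a connected subgroup of a connected Lie group is the smallest connected normal Lie subgroup containing it.

\begin{lem}\label{lem:ncl}
If $A\leq H\leq\GL(n,\RR)$ are connected and definable, then the normal closure of $A$ in $H$ is definable.
\end{lem}
\begin{proof}
Let $\fm$ be the ideal of $\fh=\Lie(H)$ generated by $\Lie(A)$. Then $\fm=\Lie(A)+[\fh,\fm]$. The radical of the ideal $[\fh,\fm]$ is its intersection with the radical of $\fh$, and consists of nilpotent matrices by (L2). By (L1) and (L3), the connected group $D$ with Lie algebra $[\fh,\fm]$ is semialgebraic. The normal closure of $A$ is $AD$.
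\end{proof}

\begin{lem}\label{lem:flat}
There is an exp-definable family $\CF$ of connected subgroups of $\GL(n,\RR)$ such that every connected exp-definable $H\leq\GL(n,\RR)$ has a normal subgroup $H^\flat\in\CF$ with $H/H^\flat$ compact.
\end{lem}
\begin{proof}
Let $\CF$ consist of the groups $J\exp(\fr_0)$, where $J$ is connected and semisimple or trivial, and $\fr_0$ is a solvable algebra of matrices with real eigenvalues, normalized by $J$. By the Jordan form, the exponential map is exp-definable on the set of matrices with real eigenvalues. With (L1) and (L3) this shows that $\CF$ is an exp-definable family of groups.

Write $H=JR$, with $J$ a Levi subgroup and $R$ the radical, and let $\fh,\fr$ be the Lie algebras of $H,R$. The group $R$ is exp-definable, being the identity component of the kernel of the action of $H$ on $\fh/\fr$. Triangularize $R$ over $\CC$, with diagonal characters $\chi_1,\dots,\chi_n$. The homomorphism $\theta=(\chi_j/|\chi_j|)_j$ from $R$ to a compact torus is exp-definable, so its image is compact. Hence $R_0=(\ker\theta)^\circ$ is cocompact in $R$. Its Lie algebra $\fr_0$ consists of matrices with real eigenvalues, and contains $[\fh,\fr]$ by (L2). Therefore $\fr_0$ and $\Lie(J)+\fr_0$ are ideals of $\fh$, and we take $H^\flat=JR_0$.
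\end{proof}

Let $G\leq\GL(n,\RR)$ be definable. We call $H\leq G$ \emph{subnormal} if it is connected and definable and $\Lie(H)$ is joined to $\Lie(G)$ by a chain of subalgebras, each an ideal in the next. Taking iterated normal closures of $H$ and using Lemma~\ref{lem:ncl}, we then get a chain
\[H=G_r\trianglelefteq\dots\trianglelefteq G_0=G^\circ\]
of connected definable groups. If $H,K$ are subnormal then so is $(H\cap K)^\circ$. If in addition $H\subsetneq K$, then the normal closure of $H$ in $K$ is a proper subgroup of $K$.

\subsection{Basics on flows}

A point $y$ of a flow is \emph{$S$-minimal}, for a subgroup $S$ of the acting group, if $\cl(Sy)$ is a minimal $S$-flow. Equivalently, the return times of $y$ to each of its neighborhoods form a syndetic subset of $S$.

\begin{fact}\label{fact:distal}
\begin{enumerate}
\item {\rm(See \cite{Aus,Veech}.)} A distal point is distal and minimal for every subgroup. Its image in any factor of its orbit closure is distal.
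\item {\rm(Ellis \cite{Ellis}.)} If a minimal metrizable flow has a distal point, then its distal points form a residual set.
\end{enumerate}
\end{fact}

For a compact metric space $Y$, let $2^Y$ be the space of nonempty closed subsets with the Hausdorff metric. If $N$ is a group of homeomorphisms of $Y$, the map $y\mapsto\cl(Ny)$ is lower semicontinuous, so Fort's theorem \cite{Fort} gives the following.

\begin{fact}\label{fact:fort}
The points of continuity of the map $Y\to2^Y$, $y\mapsto\cl(Ny)$, form a dense $G_\delta$ set.
\end{fact}

The next lemma is also well known.

\begin{lem}\label{lem:residual}
Under a factor map $\varphi\colon Y\to Y'$ of minimal metrizable flows, images and preimages of residual sets are residual.
\end{lem}
\begin{proof}
If a closed set $B\sub Y$ has interior, then finitely many of its translates cover $Y$, so $\varphi(B)$ has interior. Hence preimages of meagre sets are meagre. Let $E\sub Y$ be a dense $G_\delta$. The set $\varphi(E)$ is analytic and has the Baire property. If it were not residual, it would be meagre in a nonempty open set $W$, and $E\cap\varphi^{-1}(W)$ would be meagre, which is absurd.
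\end{proof}

\begin{lem}\label{lem:pointwise}
Let $H\leq\GL(n,\RR)$ be connected and definable, and let $Y$ be a metrizable $H$-flow in which every point is minimal for every one-parameter subgroup. Then every point is $H$-minimal.
\end{lem}
\begin{proof}
Fix a nonempty closed $H$-invariant set $Z\sub Y$. It suffices to prove that $\cl(Hy)\cap Z=\emptyset$ for all $y\notin Z$. By the Levi and Iwasawa decompositions, $H=KT$ with $K$ compact and $T$ a connected solvable Lie subgroup. So it suffices to prove that $\cl(Ty)\cap Z=\emptyset$ for all such $T$ and all $y\notin Z$. We use induction on $\dim T$.

Write $T=T'S$, with $T'$ connected and normal of codimension one and $S$ a one-parameter subgroup. The minimal set $M=\cl(Sy)$ misses $Z$. By induction, $M$ is the union of the closed sets $\{z\in M:\dist(T'z,Z)\geq1/k\}$, $k\geq1$. One of them, say $B$, has interior in $M$, so $M\sub s_1B\cup\dots\cup s_lB$ with $s_j\in S$. Then $Ty\sub T'M\sub\bigcup_js_j\cl(T'B)$, and this closed set misses $Z$.
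\end{proof}

\section{Nearest cosets}

From now on $G\leq\GL(n,\RR)$ is a definable group and $X\sub G$ is closed and definable.

\subsection{The nearest subnormal coset}

We say that $\alpha\in G^\sharp$ is \emph{bounded modulo} a closed subgroup $H$ if $\alpha\in\CO_GH^\sharp$. In this case $\alpha$ is near exactly one coset $cH$, and is bounded modulo every closed cocompact subgroup of $H$. The following argument is adapted from the unipotent case in \cite[Section 3]{nil}.

\begin{lem}
If $\alpha$ is bounded modulo two subnormal subgroups $H$ and $K$, then it is bounded modulo $(H\cap K)^\circ$.
\end{lem}
\begin{proof}
Take a definable chain $K=K_r\trianglelefteq\dots\trianglelefteq K_0=G^\circ$. We show by induction that $\alpha$ is bounded modulo $H\cap K_j$. Suppose $\alpha\in\CO_Gh$ with $h\in(H\cap K_j)^\sharp$. Since $h$ is bounded modulo $K$, its image in $K_j/K_{j+1}$ is bounded. The injective homomorphism
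\[(H\cap K_j)/(H\cap K_{j+1})\to K_j/K_{j+1}\]
has definable, hence closed, image, so it is proper. Thus $h$ and $\alpha$ are bounded modulo $H\cap K_{j+1}$. Finally, $(H\cap K)^\circ$ has finite index in $H\cap K$.
\end{proof}

Every $\alpha$ is bounded modulo $G^\circ$, so the lemma justifies the next definition.

\begin{defn}
Let $H_\alpha$ be the smallest subnormal subgroup modulo which $\alpha$ is bounded. The \emph{nearest coset} $A_\alpha$ is the coset of $H_\alpha$ that $\alpha$ is near.

For a connected definable $H\leq G$, we say that $\beta\in H^\sharp$ is \emph{full in $H$} if it is unbounded modulo every proper connected definable normal subgroup of $H$.
\end{defn}

For $G=\RR^n$ the coset $A_\alpha$ is the asymptotic flat of \cite{tori}. In general, $A_\alpha$ is a point exactly when $\alpha\in\CO_G$, and this point is $\st(\alpha)$.

\begin{lem}\label{lem:full}
Let $H$ be subnormal and $\alpha\in\mu c\beta$, with $c\in G$ and $\beta\in H^\sharp$. Then $A_\alpha=cH$ if and only if $\beta$ is full in $H$.
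\end{lem}
\begin{proof}
We have $H_\alpha=H_\beta\sub H$. Connected definable normal subgroups of $H$ are subnormal, and if $H_\beta\neq H$ then $H_\beta$ lies in a proper one.
\end{proof}

\subsection{On $\mu$-stabilizers in quotients}

A one-parameter subgroup $\exp(\RR a)$ of a Lie group is \emph{split} if all eigenvalues of $\ad a$ are real.

\begin{lem}\label{lem:step}
Let $\beta$ be full in $H$, and let $N$ be a proper connected definable normal subgroup of $H$. There is a definable split one-parameter subgroup $S\cong\RR$ of $H/N$ such that:
\begin{enumerate}
\item if $s\in H$ and $sN\in S$, then $s\beta$ is near $ZN$ for every $Z\in\tp(\beta)$;
\item the normal closure of $S$ in $H/N$ is $N'/N$, for a connected definable normal subgroup $N'\supsetneq N$ of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
The image of $\beta$ in $H/N$ is unbounded, and Fact~\ref{fact:stab} gives a definable $S=\exp(\RR a)$ satisfying (1). Lemma~\ref{lem:ncl}, applied to the preimage of $S$ in $H$, gives (2).

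Let $v$ be a complex eigenvector of $\ad a$, with eigenvalue $\lambda$. The adjoint action of $H/N$ is induced by conjugation of matrices, so the set of $s\in S$ with $\Ad(s)v\in\RR^{>0}v$ is definable. It equals $\{\exp(ta):t\operatorname{Im}\lambda\in2\pi\ZZ\}$, and a definable set cannot be countably infinite. Hence $\lambda$ is real.
\end{proof}

We will work for a while in $\Rexp$, and the next lemma lets us return to $\Rom$. Let $A'_\alpha$ be the nearest coset of $\alpha$ computed in $\Rexp$. Clearly $A'_\alpha\sub A_\alpha$.

\begin{lem}\label{lem:exp}
For every $\alpha\in X^\sharp$ there is $\alpha'\in X^\sharp$ with $A'_{\alpha'}=A_\alpha$.
\end{lem}
\begin{proof}
Write $A_\alpha=cH$ and $\alpha\in\mu c\beta$, with $\beta$ full in $H$. Let $P\sub H^\sharp$ be the set of realizations of $\tp(\beta)$. Every $\beta'\in P$ is near $c^{-1}X$, so $\mu c\beta'$ meets $X^\sharp$. By Lemma~\ref{lem:full} it suffices to find $\beta'\in P$ that is full in $H$ in the sense of $\Rexp$.

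Suppose there is none. By saturation there are proper connected exp-definable normal subgroups $K_1,\dots,K_k$ of $H$ such that each element of $P$ is bounded modulo one of them. Take $k$ minimal. By saturation again, there are $Z\in\tp(\beta)$ and a compact $B\sub H$ with $Z\sub\bigcup_jBK_j$. Let $N$ be a connected definable normal subgroup of $H$ of largest dimension contained in all $K_j$, and take $S,N'$ from Lemma~\ref{lem:step}.

Fix $j$. By minimality of $k$, some $\beta_j\in P$ is unbounded modulo all $K_i$ with $i\neq j$. If $sN\in S$, then $s\beta_j$ is near $ZN\sub\bigcup_iBK_i$, and therefore lies in $(B'K_j)^\sharp$, where $B'$ is a fixed compact neighborhood of $B$ in $H$. The same holds for $\beta_j$, so $s\in B'B'^{-1}K_j$. Thus the image of $S$ in $H/K_j$ is bounded, and being an exp-definable subgroup it is compact. The kernel of $S\to H/K_j$ is then a nontrivial exp-definable subgroup of $S\cong\RR$, so it is $S$. It follows that $N'\sub K_j$ for all $j$, contrary to the choice of $N$.
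\end{proof}

\section{A topological Mautner phenomenon}

In this section $H$ is any connected Lie group, with Lie algebra $\fh$.

\begin{fact}[Moore \cite{Moore}]\label{fact:moore}
Let $S=\exp(\RR a)\leq H$, and let $\fm$ be the smallest ideal of $\fh$ such that $\Ad(S)$ acts on $\fh/\fm$ as a relatively compact group. In every unitary representation of $H$, a vector fixed by $S$ is fixed by $\exp(\fm)$.
\end{fact}

If $S$ is split, then $\ad a$ vanishes on $\fh/\fm$, so $\RR a+\fm$ is an ideal. Hence \emph{a vector fixed by a split one-parameter subgroup is fixed by its normal closure}. This is the only form of the fact that we use. The hypothesis of the next lemma is the property of stabilizers that underlies the classical Mautner lemma.

\begin{lem}\label{lem:mautner}
Let $Q\leq H$ be a closed subgroup such that $g\in Q$ whenever $q_kg_kq'_k\to g$ with $q_k,q'_k\in Q$ and $g_k\to e$. If $Q$ contains a split one-parameter subgroup $S$, then it contains the normal closure of $S$.
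\end{lem}
\begin{proof}
Let $q\in Q$ and $w\in\fh$ satisfy $\Ad(q^k)w\to0$. Since $\exp(tw)=q^{-k}\exp(t\Ad(q^k)w)q^k$, we get $\exp(tw)\in Q$ for all $t$, so $w\in\Lie(Q)$. Applying this to $q$ and $q^{-1}$, we see that all eigenvalues of $\Ad(q)$ on $\fh/\Lie(Q)$ have modulus one. Hence $H/Q$ has a nonzero invariant Radon measure.

Let $o=eQ$ and let $V$ be a compact neighborhood of $o$. We claim that $SV_0\sub V$ for some open $V_0\ni o$. Otherwise, since $S$ is connected, there are $g_k\to e$ and $s_k\in S$ with $s_kg_ko\in\partial V$. We may assume that $s_kg_ko\to go\in\partial V$. Then $s_kg_kq_k\to g$ for suitable $q_k\in Q$, so $g\in Q$ and $o\in\partial V$, a contradiction.

The indicator function of $SV_0$ is a nonzero $S$-fixed vector in $L^2(H/Q)$. By Fact~\ref{fact:moore} it is fixed by every $g$ in the normal closure of $S$, so $gV\cap V\neq\emptyset$. Since $V$ is arbitrary, $go=o$.
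\end{proof}

\begin{prop}\label{prop:mautner}
Let $Y$ be a metrizable $H$-flow and $S\leq H$ a split one-parameter subgroup with normal closure $N$. If the $S$-minimal points are residual in $Y$, then $\cl(Ny)=\cl(Sy)$ for a residual set of $y$.
\end{prop}
\begin{proof}
For $g\in H$ put $R_g=\{y:gy\in\cl(Sy)\}$, and let $Q$ be the set of $g$ for which $R_g$ is residual. Then $S\sub Q$. We have $R_h\cap h^{-1}R_g\sub R_{gh}$, and $\bigcap_kR_{g_k}\sub R_g$ when $g_k\to g$. If $y\in R_g$ is $S$-minimal, then $y\in\cl(Sgy)$, so $gy\in R_{g^{-1}}$. Thus $Q$ is a closed subgroup.

Since $Q$ is separable, $\cl(Qy)=\cl(Sy)$ for a residual set of $y$. By Fact~\ref{fact:fort} there is a residual set $E$ of such points which are also $S$-minimal and are points of continuity of $y\mapsto\cl(Qy)$. It remains to check that $Q$ satisfies the hypothesis of Lemma~\ref{lem:mautner}.

Let $q_kg_kq'_k\to g$ as there, let $y\in E$ and put $M=\cl(Qy)=\cl(Sy)$. Passing to a subsequence, $q'_ky\to z\in M$, and so $z_k=g_kq'_ky\to z$. Let $B$ be a closed neighborhood of $M$. There is an open $W\ni y$ with $QW\sub B$, and by minimality of $M$ there is $s\in S$ with $sz\in W$. For large $k$ we have $sz_k\in W$, hence $q_kz_k\in Qsz_k\sub B$. In the limit $gy\in B$. As $B$ is arbitrary, $gy\in M$. Thus $E\sub R_g$ and $g\in Q$.
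\end{proof}

\section{Describing $\cl(Xy)$ using nearest cosets}

For a point $y$ of a $G$-space $Y$ and $\alpha\in G^\sharp$, put
\[\Omega_\alpha(y)=\bigcap_{Z\in\tp(\alpha)}\cl(Zy).\]

\begin{lem}\label{lem:omega}
\begin{enumerate}
\item $\cl(Xy)=\bigcup_{\alpha\in X^\sharp}\Omega_\alpha(y)$.
\item If $\alpha$ is near $Z$ then $\Omega_\alpha(y)\sub\cl(Zy)$. In particular $\Omega_\alpha(y)\sub\cl(A_\alpha y)$.
\item If $\alpha\in\mu g\beta$ with $g\in G$, then $\Omega_\alpha(y)=g\Omega_\beta(y)$.
\item If $\varphi$ is a factor map of flows, then $\varphi(\Omega_\alpha(y))=\Omega_\alpha(\varphi(y))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $z\in\cl(Xy)$, then $X$ is not covered by finitely many definable sets $Z$ with $z\notin\cl(Zy)$. By saturation some $\alpha\in X^\sharp$ avoids all of them, and $z\in\Omega_\alpha(y)$. The other inclusion is clear.

(2) If $z\notin\cl(Zy)$, there are a neighborhood $W$ of $z$ and a definable neighborhood $U$ of $e$ with $U^{-1}W\cap Zy=\emptyset$. Then $z\notin\cl(UZy)$, and $UZ\in\tp(\alpha)$.

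(3) By (2), $\Omega_\alpha(y)\sub g\cl(Zy)$ for every $Z\in\tp(\beta)$. This gives one inclusion, and the other follows by symmetry.

(4) A continuous map commutes with directed intersections of compact sets.
\end{proof}

\subsection{Minimal flows}

\begin{prop}\label{prop:key}
Let $\beta$ be full in $H$, and let $Y$ be a minimal metrizable $H$-flow such that
\begin{equation}\label{eq:star}
\begin{gathered}
\text{for every one-parameter subgroup $T\leq H$,}\\
\text{the $T$-minimal points are residual.}
\end{gathered}
\end{equation}
Then $\Omega_\beta(y_0)=Y$ for every $y_0\in Y$.
\end{prop}
\begin{proof}
We prove this for all flows on which a given connected definable normal subgroup $N$ acts trivially, by induction on $\dim H/N$. The case $N=\{e\}$ is the proposition. If $N=H$, then $Y$ is a point. Otherwise take $S$ and $N'$ from Lemma~\ref{lem:step}.

\medskip
\noindent\textbf{Step 1: invariance.} If $sN\in S$ and $Z\in\tp(\beta)$, then by Lemma~\ref{lem:omega}
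\[s\Omega_\beta(y_0)=\Omega_{s\beta}(y_0)\sub\cl(ZNy_0)=\cl(Zy_0).\]
So the closed set $\Omega_\beta(y_0)$ is $S$-invariant.

\medskip
\noindent\textbf{Step 2: a flow on which $N'$ acts trivially.} Since $N'$ is normal, the map $\Phi(y)=\cl(N'y)$ is $H$-equivariant. Its set $Y_c$ of points of continuity is invariant, and is residual by Fact~\ref{fact:fort}. Let
\[Y^*=\cl\{(y,\Phi(y)):y\in Y_c\}\sub Y\times2^Y,\]
and let $\CM$ be the projection of $Y^*$ to $2^Y$. These are metrizable $H$-flows, $N'$ acts trivially on $\CM$, and $z\in M$ for all $(z,M)\in Y^*$.

For $y\in Y_c$, the only point of $Y^*$ above $y$ is $y^*=(y,\Phi(y))$. A nonempty closed invariant subset of $Y^*$ projects onto $Y$, so it contains all the points $y^*$. Hence $Y^*$ and $\CM$ are minimal. Similarly, suppose that $y\in Y_c$ is minimal for a one-parameter subgroup $T$. A minimal subset of $\cl(Ty^*)$ projects onto $\cl(Ty)$, so it contains $y^*$. Thus $y^*$ and $\Phi(y)$ are $T$-minimal. Applying Lemma~\ref{lem:residual} to $Y^*\to Y$ and $Y^*\to\CM$, we see that $\CM$ satisfies \eqref{eq:star}.

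\medskip
\noindent\textbf{Step 3: conclusion.} Choose $(y_0,M_0)\in Y^*$. By induction $\Omega_\beta(M_0)=\CM$. By Lemma~\ref{lem:omega}(4), the set $\Omega_\beta(y_0,M_0)\sub Y^*$ projects onto both $\CM$ and $\Omega_\beta(y_0)$. Therefore $\Omega_\beta(y_0)$ meets every $M\in\CM$.

The group $S$ is the image of a one-parameter subgroup of $H$. So by \eqref{eq:star} and Proposition~\ref{prop:mautner}, applied to $H/N$, there is a residual set of $y\in Y_c$ for which $\Phi(y)=\cl(Sy)$ and this set is $S$-minimal. For such $y$, the closed $S$-invariant set $\Omega_\beta(y_0)$ meets $\Phi(y)$, hence contains $y$. Being closed and dense, it equals $Y$.
\end{proof}

\begin{cor}\label{cor:top}
Let $\alpha\in G^\sharp$, $H=H_\alpha$, and let $y$ be a point of a $G$-space with $Y=\cl(Hy)$ compact. Assume that either all points of $Y$ are minimal for all one-parameter subgroups of $H$, or $y$ is a distal point of the $H$-flow $Y$. Then $\Omega_\alpha(y)=\cl(A_\alpha y)$.
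\end{cor}
\begin{proof}
Write $\alpha\in\mu c\beta$ with $\beta$ full in $H$. By Lemma~\ref{lem:omega}(3) we must show that $Zy$ meets $W$ whenever $Z\in\tp(\beta)$, $Z\sub H$, and $W\sub Y$ is nonempty and open.

Choose a nonzero continuous $f\geq0$ on $Y$ vanishing off $W$. Define $\varphi\colon Y\to C(H)$ by $\varphi(z)(h)=f(hz)$, where $C(H)$ has the compact-open topology and $H$ acts by right translations. Then $\varphi(Y)$ is a metrizable factor of $Y$. It is minimal and satisfies \eqref{eq:star}, by Lemma~\ref{lem:pointwise} in the first case and by Fact~\ref{fact:distal} in the second. By Proposition~\ref{prop:key}, $Z\varphi(y)$ is dense in $\varphi(Y)$, so it contains a function that is positive at $e$. This says that $Zy$ meets $W$.
\end{proof}

\subsection{Invariant measures}

For a vector $v$ in a unitary representation $\rho$ of a definable linear group, and a point $\gamma$ of this group over $\FR$, put
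\[\CK_\gamma(v)=\bigcap_{Z\in\tp(\gamma)}\conv\,\rho(Z)v.\]
This is a directed intersection of weakly compact convex sets. We have
\begin{equation}\label{eq:near}
\CK_\gamma(v)\sub\conv\,\rho(Z)v\quad\text{if $\gamma$ is near $Z$.}
\end{equation}
Indeed, suppose a vector $\xi$ strictly separates $w$ from $\conv\,\rho(Z)v$. Since $\rho(u^{-1})\xi\to\xi$ as $u\to e$, it also separates $w$ from $\conv\,\rho(UZ)v$ for a small neighborhood $U$ of $e$. We write $P_N$ for the orthogonal projection onto the $N$-fixed vectors.

\begin{prop}\label{prop:unitary}
If $\beta$ is full in $H$, then $P_Hv\in\CK_\beta(v)$ for every vector $v$ in every unitary representation $\rho$ of $H$.
\end{prop}
\begin{proof}
Suppose that $v$ is fixed by a connected definable normal subgroup $N$, and use induction on $\dim H/N$. The case $N=H$ is trivial. Otherwise take $S,N'$ from Lemma~\ref{lem:step}. The set $\CK_\beta(v)$ consists of $N$-fixed vectors. If $sN\in S$, then $\rho(s)\CK_\beta(v)=\CK_{s\beta}(v)\sub\CK_\beta(v)$ by \eqref{eq:near}.

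The projection $P_{N'}$ commutes with $\rho(H)$, so by weak compactness it maps $\CK_\beta(v)$ onto $\CK_\beta(P_{N'}v)$. By induction, $P_Hv=P_{N'}w$ for some $w\in\CK_\beta(v)$. By Fact~\ref{fact:moore}, applied to the action of $H/N$ on the $N$-fixed vectors, $P_{N'}w$ is the projection of $w$ onto the $S$-fixed vectors. By the mean ergodic theorem it lies in the closed convex hull of the $S$-orbit of $w$, hence in $\CK_\beta(v)$.
\end{proof}

\begin{cor}\label{cor:meas}
Let $Y$ be a separable metrizable $G$-space with an invariant Borel probability measure $\nu$, and let $\alpha\in X^\sharp$. Then $A_\alpha y\sub\cl(Xy)$ for $\nu$-almost every $y$.
\end{cor}
\begin{proof}
Write $A_\alpha=cH$ and $\alpha\in\mu c\beta$ with $\beta$ full in $H$. Then $\beta$ is near $Z=c^{-1}X$. Let $\rho$ be the representation of $G$ on $L^2(\nu)$. For an open $W\sub Y$ consider the closed set $E=\{y:Zy\cap W=\emptyset\}$. We have $\langle\rho(z)1_E,1_W\rangle=0$ for all $z\in Z$. So $\langle P_H1_E,1_W\rangle=0$, by Proposition~\ref{prop:unitary} and \eqref{eq:near}.

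The function $P_H1_E$ is nonnegative and $H$-invariant, and $HW$ is a countable union of $H$-translates of $W$. Hence
\[\nu(E\cap HW)=\langle P_H1_E,1_{HW}\rangle=0.\]
Let $W$ run over a countable basis. We find that for almost every $y$, each open set meeting $Hy$ meets $Zy$. Thus $cHy\sub\cl(Xy)$.
\end{proof}

\section{Completing the proof in the o-minimal case}

\subsection{On families of nearest cosets}

Fix a subnormal subgroup $L\leq G$ and put
\[\CA(X)=\{A_\alpha:\alpha\in X^\sharp\text{ is bounded modulo }L\}.\]
For the main theorems we take $L=G^\circ$, so that all $\alpha\in X^\sharp$ are allowed. Other groups $L$ are needed only for Corollary~\ref{cor:rel}. For reasons of dimension, every member of $\CA(X)$ is contained in a maximal one. The partition in the next proof is modeled on the neat families of \cite[Section 7]{tori}.

\begin{prop}\label{prop:finite}
Only finitely many subgroups have a left coset that is a maximal member of $\CA(X)$.
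\end{prop}
\begin{proof}
Let $\CA'(X)$ be the family computed in $\Rexp$. By Lemma~\ref{lem:exp} it contains $\CA(X)$, and each of its members lies in a member of $\CA(X)$. So the two families have the same maximal members, and we may assume that $\Rom=\Rexp$.

Let $\CS$ consist of the members of $\CF$ that are subnormal in $G$ and contained in $L$. Subnormality is a first-order condition on the tangent space at $e$, so $\CS$ is a definable family. If $K\sub L$ is subnormal, then $K^\flat\in\CS$, and
\begin{equation}\label{eq:flat}
H_\alpha\sub K\ \Longrightarrow\ H_\alpha\sub K^\flat,
\end{equation}
because $K/K^\flat$ is compact. In particular $H_\alpha\in\CS$ whenever $H_\alpha\sub L$. So $H_\alpha$ is the smallest member of $\CS$ modulo which $\alpha$ is bounded, and by Fact~\ref{fact:pair} the family $\CA(X)$ is definable. We write it as $\{c_\tau H_\tau:\tau\in T_0\}$, where $T_0$ is definable and $\tau$ consists of $c_\tau$ and a parameter for $H_\tau\in\CS$.

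It suffices to prove the following: for every definable $T\sub T_0$ there is a finite set of subgroups such that for each $\tau\in T$ one of them, $K$, satisfies
\[H_\tau\sub K\quad\text{and}\quad c_\tau K\in\CA(X).\]
We use induction on $\dim T$, and may assume that $T$ is a cell.

For $\tau\in T$, consider the members of $\CS$ that contain $H_\sigma$ for all $\sigma$ in some neighborhood of $\tau$ in $T$. By \eqref{eq:flat}, $L^\flat$ is one of them, and if $K,K'$ are among them then so is $((K\cap K')^\circ)^\flat$. So there is a smallest one, $K_\tau$. Partition $T$ into cells on which $\dim K_\tau$ is constant. By induction we need only treat a cell $E$ of dimension $\dim T$, and such a cell is open in $T$. For $\sigma$ close to $\tau\in E$ we have $K_\sigma\sub K_\tau$, hence $K_\sigma=K_\tau$. Since $E$ is connected, $K_\tau=K$ is constant on $E$. Consequently, for $K'\in\CS$ with $K\not\sub K'$, the definable set $\{\sigma\in E:H_\sigma\sub K'\}$ has empty interior, and so is nowhere dense in $E$.

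Fix $\tau\in E$ and consider the following conditions on $x\in X^\sharp$:
\begin{itemize}
\item $x\in(Uc_\tau K)^\sharp$, for each open neighborhood $U$ of $e$;
\item $x\notin(BK')^\sharp$, for each compact $B\sub G$ and each $K'\in\CS$ with $K\not\sub K'$.
\end{itemize}
They are finitely satisfiable. Indeed, given $U$ and $K'_1,\dots,K'_l$, choose $\sigma\in E$ with $c_\sigma\in Uc_\tau$ and $H_\sigma\not\sub K'_j$ for all $j$, and take $x\in X^\sharp$ with $A_x=c_\sigma H_\sigma$. By saturation some $\alpha\in X^\sharp$ satisfies all the conditions. The first ones say that $\alpha$ is near $c_\tau K$, so $H_\alpha\sub K$. Since $H_\alpha\in\CS$, the others give $K\sub H_\alpha$. Thus $c_\tau K=A_\alpha\in\CA(X)$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

Let $H_1,\dots,H_m$ be the distinct groups of positive dimension given by Proposition~\ref{prop:finite}. They are definable and subnormal. Let $D_i$ be the set of $c\in G$ for which there is $\alpha\in X^\sharp\setminus\CO_G$ that is near $cH_i$ and is unbounded modulo every $H_j$ not containing $H_i$. We call $\alpha$ a \emph{witness} for $c$. The set $D_i=D_iH_i$ is definable by Fact~\ref{fact:pair}, and has two properties.
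\begin{enumerate}[(D1)]
\item If $cH_i\in\CA(X)$, then $c\in D_i$.
\item If $c\in D_i$, then $cH_i$ is contained in a member of $\CA(X)$.
\end{enumerate}
For (D1), any $\alpha\in X^\sharp$ with $A_\alpha=cH_i$ is a witness. For (D2), take a witness $\alpha$ and a maximal member $c'H_j$ of $\CA(X)$ containing $A_\alpha$. Since $\alpha$ is bounded modulo $H_j$, we have $H_i\sub H_j$. Then $\alpha$ is near both $cH_j$ and $c'H_j$, so $cH_i\sub cH_j=c'H_j$.

By definable choice there is a definable $C_i'\sub D_i$ such that
\begin{equation}\label{eq:choice}
\begin{gathered}
\text{$C'_i$ meets each left coset of $H_i$ at most once,}\\
\text{and meets each maximal member of $\CA(X)$ of the form $cH_i$.}
\end{gathered}
\end{equation}
Put $C_i=\cl(C'_i)$, and let $L=G^\circ$.

\medskip
\noindent\textbf{Inclusion $\sub$.} By Lemma~\ref{lem:omega}, $\cl(Xy)$ is covered by the sets $\cl(A_\alpha y)$, $\alpha\in X^\sharp$. If $\alpha\in\CO_G$, then $A_\alpha=\{\st(\alpha)\}\sub X$, since $X$ is closed. Otherwise $A_\alpha\sub cH_i$ for some $i$ and $c\in C_i'$, and $\cl(A_\alpha y)\sub c\cl(H_iy)$. This uses no assumption on the $G$-space.

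\medskip
\noindent\textbf{Inclusion $\supseteq$.} Fix a countable dense subset of each $C'_i$. For $c$ in this subset, (D2) gives $\alpha\in X^\sharp$ with $cH_i\sub A_\alpha$. Hence $cH_iy\sub\cl(Xy)$: in cases (a) and (b) by Corollary~\ref{cor:top}, and in case (c), outside a single null set, by Corollary~\ref{cor:meas}. Since $\cl(Xy)$ is closed, it contains $C_i\cl(H_iy)$. This proves \eqref{eq:main}.

\subsubsection{Proof of Clause (i)}

We follow the frontier argument of \cite{tori}. Through any point of $G$ there is a small definable transversal $\Sigma$ such that multiplication maps $\Sigma\times H_i$ homeomorphically onto an open subset of $G$. Let $\pr\colon\Sigma H_i\to\Sigma$ be the projection, put $|g|=\|g\|+\|g^{-1}\|$, and let
\[Z=\{(\pr(x),1/|x|):x\in X\cap\Sigma H_i\}.\]
If $\alpha$ is a witness for $c\in\Sigma\cap D_i$, then $(\pr(\alpha),1/|\alpha|)$ is a point of $Z^\sharp$ with standard part $(c,0)$. So $(\Sigma\cap D_i)\times\{0\}\sub\cl(Z)\setminus Z$. The frontier of a nonempty definable set has smaller dimension than the set, hence $\dim(\Sigma\cap D_i)<\dim X$. By \eqref{eq:choice}, $\pr$ maps $C'_i\cap\Sigma H_i$ injectively into $\Sigma\cap D_i$. Dimension is local, so $\dim C_i=\dim C_i'<\dim X$.

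\subsubsection{Proof of Clause (ii)}

Every $\alpha\in X^\sharp\setminus\CO_G$ is bounded modulo some $H_j$. By saturation there is a compact definable $B\sub G$ with $X\sub B\cup\bigcup_jBH_j$. If $H_i$ is maximal, a witness for $c\in D_i$ is unbounded modulo all $H_j$ with $j\neq i$, so it lies in $(BH_i)^\sharp$. Hence $D_i\sub BH_i$, and we can choose $C'_i$ inside $B$. Then $C_i$ is compact. This completes the proof of the Main Theorem in the o-minimal case.\qed

\subsection{Two complements}

\begin{cor}
If $G$ is amenable, for example solvable, then in every minimal metrizable $G$-flow the equality \eqref{eq:main} holds on a dense $G_\delta$ set.
\end{cor}
\begin{proof}
The equality holds at $y$ exactly when $\inf_{x\in X}\dist(gy,xy)=0$ for all $g$ in a countable dense subset of $\bigcup_iC_iH_i$. This is a $G_\delta$ condition. The flow has an invariant probability measure, of full support by minimality, so case (c) gives density.
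\end{proof}

\begin{cor}\label{cor:rel}
Let $L$ be a connected definable normal subgroup of $G$. There are subnormal subgroups $H_i\leq L$ of positive dimension and closed definable sets $C_i$ with $\dim C_i<\dim X$, $i=1,\dots,m$, with the following property. If $Y$ is a $G$-space with a continuous equivariant map $\psi\colon Y\to G/L$, the set $\cl(Ly)$ is compact, and $y$ is a distal point of this $L$-flow, then \eqref{eq:main} holds.
\end{cor}
\begin{proof}
Define $H_i,C_i$ as above, using this $L$. Suppose $z\in\Omega_\alpha(y)$, and let $B$ be a compact definable neighborhood of $\psi(z)$. The definable set $Z=\{g:g\psi(y)\notin B\}$ satisfies $z\notin\cl(Zy)$, so $\alpha\notin Z^\sharp$ and $\alpha$ is bounded modulo $L$. Thus only those $\alpha$ with $H_\alpha\sub L$ contribute in Lemma~\ref{lem:omega}(1). The proofs of the two inclusions and of Clause (i) now apply unchanged.
\end{proof}

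For $G=\RR^n$, $Y=\RR^n/\Lambda$ with $\Lambda$ discrete, and $L=\RR\Lambda$, this is \cite[Theorem 1.4]{DS}.

\section{The algebraic result}\label{sec:alg}

We regard $G=\CC^n$ as a real unipotent group, take $\Rom$ to be the real field and $L=G$, and let $X$ be an algebraic subvariety. The subnormal subgroups are the real linear subspaces. By \cite[Proposition 4.2 and Theorem 4.5]{tori}, for each $\alpha$ there is a smallest complex affine subspace $A^\CC_\alpha$ that $\alpha$ is near, and the family $\CA^\CC(X)=\{A^\CC_\alpha:\alpha\in X^\sharp\}$ is constructible. Clearly $A_\alpha\sub A_\alpha^\CC$.

\begin{lem}\label{lem:complex}
$\CA^\CC(X)\sub\CA(X)$.
\end{lem}
\begin{proof}
Let $\alpha\in X^\sharp$ and $A_\alpha^\CC=c+V$ with $c\in V^\perp$. We may assume $V\neq0$. Let $\pr\colon\CC^n\to V^\perp$ be the orthogonal projection, and let $\ell$ range over the nonzero complex linear forms vanishing on $V^\perp$. By minimality of $A^\CC_\alpha$, each $\ell(\alpha)$ is unbounded. Every proper real subspace of $V$ lies in the kernel of some $\re\ell$. So it suffices to find $\alpha'\in X^\sharp$ with $\st(\pr(\alpha'))=c$ and all $\re\ell(\alpha')$ unbounded. By saturation it is enough to find, given $\ell_1,\dots,\ell_k$, a path in $X$ along which $\pr\to c$ and $|\re\ell_j|\to\infty$ for all $j$.

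The graph of $(\pr,\ell_1,\dots,\ell_k)$ over $X$ is Zariski open and dense in its closure in $\PP^n(\CC)\times V^\perp\times\PP^1(\CC)^k$. The standard part of the point above $\alpha$ is a point of this closure lying over $(c,\infty,\dots,\infty)$. By complex curve selection there is a meromorphic germ $f$ at $0\in\CC$, with values in $X$ for $z\neq0$, such that $\pr(f(z))\to c$ and each $\ell_j\circ f$ has a pole, with leading term $a_jz^{-d_j}$. Choose $\theta$ with $\re(a_je^{-\mathrm id_j\theta})\neq0$ for all $j$. Then $f(re^{\mathrm i\theta})$, $r\to0^+$, is the required path.
\end{proof}

\begin{proof}[Proof of the Main Theorem in the algebraic case]
By the lemma, every maximal member of $\CA(X)$ belongs to $\CA^\CC(X)$. So the groups $H_i$ of Section~\ref{sec:proof} are complex subspaces. Put
\[C_i'=\{c\in H_i^\perp:c+H_i\in\CA^\CC(X)\}.\]
This set satisfies \eqref{eq:choice}, and it lies in $D_i$ by Lemma~\ref{lem:complex} and (D1). It is constructible, so its closure $C_i$ is algebraic. The proof in Section~\ref{sec:proof} gives \eqref{eq:main} and $\dim_\CC C_i<\dim_\CC X$. If $H_i$ is maximal then $D_i\sub B+H_i$ with $B$ compact, so $C_i$ is a bounded algebraic subset of $\CC^n$ and is finite.
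\end{proof}

\section{Two examples}\label{sec:examples}

Let $G=\RR^2$ and $X=\{(t,t^2):t\geq1\}$. Here $m=1$ and $H_1=\RR^2$, so \eqref{eq:main} says that $\cl(Xy)=\cl(Gy)$. A Lipschitz function $F\colon\RR^2\to[0,1]$ generates a metrizable flow $Y_F$, the closure of its set of translates under locally uniform convergence. If $F(0)=1$ and $F=0$ on $X$, then all functions in $\cl(X\cdot F)$ vanish at $0$, so \eqref{eq:main} fails at $y=F$.

\subsection{Recurrence of all points is not enough}

The construction is in the spirit of Katznelson and Weiss \cite{KW}.

\begin{prop}
There is an $\RR^2$-flow in which every point is recurrent along every ray, and in which \eqref{eq:main} fails for $X$ at some point.
\end{prop}
\begin{proof}
Let $P_0=Q_0=r_1=1$. For $k\geq1$ choose in turn a multiple $P_k\geq\max(2r_k,4k^2Q_{k-1})$ of $P_{k-1}$, the number $r_{k+1}=k^2Q_{k-1}P_k$, and a multiple $Q_k\geq2r_{k+1}^2$ of $Q_{k-1}$. Put $F=\max(0,1-u)$, where
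\[u(t,s)=\sup_{j\geq1}\ \max\Bigl(\frac{\dist(t,P_j\ZZ)}{r_j},\frac{\dist(s,Q_j\ZZ)}{r_{j+1}}\Bigr).\]
Then $F$ is Lipschitz and $F(0)=1$. Let $r_k\leq t\leq r_{k+1}$. If $t\leq P_k/2$, then $\dist(t,P_k\ZZ)\geq r_k$. Otherwise $r_{k+1}\leq P_k^2/4\leq t^2\leq Q_k/2$, so $\dist(t^2,Q_k\ZZ)\geq r_{k+1}$. Hence $F=0$ on $X$.

Given $b\in\RR$, Dirichlet's theorem provides an integer $1\leq l\leq kQ_{k-1}$ with $\dist(lP_kb,Q_{k-1}\ZZ)\leq1/k$. Let $v_k=lP_k(1,b)$, and note that $lP_k/r_{k+1}\leq1/k$. Translation by $\pm v_k$ preserves the terms of $u$ in $t$ with $j\leq k$, and changes the other terms in $t$ by at most $1/k$. It changes the terms in $s$ by at most $1/k$ if $j<k$ and by at most $|b|/k$ if $j\geq k$. For the vertical direction take $v_k=(0,Q_k)$, which changes each term by at most $Q_k/r_{k+2}\leq1/k$.

So every line through $0$ contains an unbounded sequence $v_k$ with $\|F(\cdot\pm v_k)-F\|_\infty\to0$. The same bounds hold for all functions in $Y_F$.
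\end{proof}

\subsection{Minimality at one point is not enough}

We use a hierarchical construction of a familiar kind; see \cite{Pav} for related examples in discrete time.

\begin{prop}
There is a point of an $\RR^2$-flow that is minimal for every connected subgroup of $\RR^2$, and at which \eqref{eq:main} fails for $X$.
\end{prop}
\begin{proof}
Choose odd integers $l_k$ with $l_0=1$, $l_k\mid l_{k+1}$ and $l_{k+1}>36(k+1)^2l_k^5$. Let $B_k=\ZZ^2\cap(-l_k/2,l_k/2)^2$. A \emph{$k$-cell} is a set $\lambda+B_k$ with center $\lambda\in l_k\ZZ^2$. Each $(k+1)$-cell is a union of $k$-cells. Let $\Pi$ be the parabola $s=t^2$, and $P$ the set of integer points within distance $1$ of $\Pi$.

Define $f\colon\ZZ^2\to\{0,1\}$ as follows. Put $f(0)=1$ and $f=0$ on $P\setminus\{0\}$. For $z\notin P$, let $\lambda$ be the center of the largest cell containing $z$ and disjoint from $P$, and put $f(z)=f(z-\lambda)$. The recursion terminates, since $\lambda\neq0$ and so $\|z-\lambda\|_\infty<\|z\|_\infty$. The function
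\[F(x)=\sum_{z\in\ZZ^2}f(z)\max(0,1-2|x-z|)\]
is $2$-Lipschitz, $F(0)=1$, and $F=0$ on $X$.

Call $\lambda\in l_k\ZZ^2$ \emph{$k$-good} if $f(\lambda+z)=f(z)$ for all $z\in B_k$. In a $(k+1)$-cell that meets $P$, the center of each $k$-cell disjoint from $P$ is $k$-good. By the recursion, every $(k+1)$-cell carries the same pattern as one that meets $P$. If the first is centered on the vertical axis, the second can be taken to be so too. Hence, in each $(k+1)$-cell, the points of $l_k\ZZ^2$ that are not $k$-good lie within $2l_k$ of a single translate of $\Pi$. For cells centered on the vertical axis it is a vertical translate.

Fix a unit vector $v$, and for a translate $\Pi'$ of $\Pi$ consider
\[\{\tau\in\RR:\dist(\tau v,\Pi')\leq3l_k\}.\]
If $v$ is not vertical, this set has measure $O_v(l_k)$, uniformly in $\Pi'$, because the set where a monic quadratic has absolute value at most $M$ is covered by two intervals of length $2\sqrt M$. If $v$ and the translation are vertical, it has measure $O(l_k^2)$. Take $k\geq3$ so large that the relevant measure is at most $l_k^3$.

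The set $R=\{\tau:\dist(\tau v,l_k\ZZ^2)\leq1/k\}$ is syndetic. Cover the torus $\RR^2/l_k\ZZ^2$ by $(2kl_k)^2$ closed squares of diameter at most $1/k$. Taking the square most visited during $[0,l_{k+1}]$ and subtracting the time of the first visit, we see that $R\cap[0,l_{k+1}]$ has measure at least $l_{k+1}/(2kl_k)^2>9l_k^3$.

Let $\tau\in R$. For $\sigma\in R\cap[0,l_{k+1}]$, the point $(\tau+\sigma)v$ is within $2/k$ of some $\lambda\in l_k\ZZ^2$. These points $\lambda$ lie in at most nine $(k+1)$-cells, which are centered on the vertical axis if $v$ is vertical. So the $\sigma$ for which $\lambda$ is not $k$-good have measure at most $9l_k^3$, and some $\sigma$ gives a $k$-good $\lambda$. For this $\sigma$,
\[|F(x+(\tau+\sigma)v)-F(x)|\leq4/k\quad\text{whenever }\|x\|_\infty\leq l_k/2-2.\]
Such times $\tau+\sigma$ form a syndetic set, and $k$ is arbitrarily large, so $F$ is $\RR v$-minimal.

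Finally, for large $k$ every $(k+1)$-cell contains a $k$-good point, since the above estimate for horizontal lines shows that a whole row of centers cannot lie within $2l_k$ of a translate of $\Pi$. So $F$ is also $\RR^2$-minimal.
\end{proof}

\end{document}
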